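# ON THE DETERMINATION OF FINITE AREA HYPERBOLIC SURFACES BY THEIR SCATTERING POLES

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a connected, oriented hyperbolic surface of finite area, of genus $g$ and with $p\ge 1$ cusps. The determinant of its scattering matrix $\Phi_M(s)$ has the form

$$\phi_M(s)=\left(\frac{\sqrt\pi\,\Gamma(s-1/2)}{\Gamma(s)}\right)^{p}D_M(s),\qquad D_M(s)=\sum_x d_M(x)\,x^{-s}\quad(\operatorname{Re}s>1),$$

where $x$ runs through a discrete subset of $[1,\infty)$ and the $d_M(x)$ are integers. Müller [Mü] proved that the poles of $\phi_M$, together with the eigenvalues of the Laplacian, determine $M$ up to finitely many possibilities. We study what the poles determine without the eigenvalues. Let $\mathcal M_{g,p}$ be the moduli space, and let $\mathcal I(M)\subset\mathcal M_{g,p}$ be the set of surfaces whose scattering determinant has the same poles as $\phi_M$, with the same multiplicities.

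**Theorem.** *Fix $g$ and $p\geq 1$.*

a) *If $M_k$ leaves every compact subset of $\mathcal M_{g,p}$, then every point of the line $\operatorname{Re}s=1/2$ is a limit of poles of the functions $\phi_{M_k}$. For every $M$, the set $\mathcal I(M)$ is compact.*

b) *The set $\mathcal I(M)$ is finite whenever*

$$\sum_x |d_M(x)|\,x^{-1}=\infty. \tag{$*$}$$

c) *Condition $(*)$ holds for every surface with one cusp, for every surface outside a proper real analytic subset of $\mathcal M_{g,p}$, and for the surfaces given by the torsion free groups among $\Gamma_0(N)$, $\Gamma_1(N)$ and $\Gamma(N)$.*

d) *For every $M$, only finitely many surfaces in $\mathcal M_{g,p}$ have a scattering matrix with the same eigenvalues as $\Phi_M(s)$ for all $s$.*

Parts (b) and (c) remove the eigenvalues from Müller's theorem, in fixed genus, even for congruence surfaces, where the eigenvalues account for the entire leading term of Weyl's law. Non-isometric surfaces with the same scattering matrix do exist [Z]. We know of no surface for which $(*)$ fails, but we have not proved that there is none; see Remark 5.3.

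## §1. Scattering determinants.

Write $M=G\backslash\mathbf H$ and $s=\sigma+ir$. Let $G_1,\dots,G_p$ be stabilizers of the cusps, and choose $\sigma_j\in PSL_2(\mathbf R)$ so that $\sigma_j^{-1}G_j\sigma_j$ is generated by $z\mapsto z+1$. This gives coordinates $(y,\theta)$ on each cusp, with $\theta\in\mathbf R/\mathbf Z$. The regions $y>1$ are embedded and disjoint. The constant term of the Eisenstein series $E_i(z,s)$ at the $j$-th cusp is $\delta_{ij}y^s+\Phi_{ij}(s)y^{1-s}$. The standard facts recalled in this section can be found in Chapters 3, 6 and 7 of [I] and in [Mü].

An *arc* from $i$ to $j$ is a double coset $\eta=G_i\gamma G_j$ such that the lower left entry of $\sigma_i^{-1}\gamma\sigma_j$ is not zero. Let $c(\eta)$ be the absolute value of this entry. Then $c(\eta)\ge1$, and $2\log c(\eta)$ is the distance between the two corresponding horoballs $y\ge1$ in $\mathbf H$. For $\sigma>1$,

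$$\Phi_{ij}(s)=\frac{\sqrt\pi\,\Gamma(s-1/2)}{\Gamma(s)}\sum_{\eta\text{ from }i\text{ to }j}c(\eta)^{-2s}. \tag{1.1}$$

Expanding the determinant gives

$$D_M(s)=\sum_A\operatorname{sgn}(A)\,x(A)^{-s},\qquad x(A)=\prod_{i=1}^p c(\eta_i)^2. \tag{1.2}$$

Here $A=(\eta_1,\dots,\eta_p)$, the arc $\eta_i$ starts at $i$, the endpoints form a permutation of the cusps, and $\operatorname{sgn}(A)$ is the sign of that permutation. The integer $d_M(x)$ is the sum of the signs of all $A$ with $x(A)=x$. Because of these signs, $D_M$ need not display the length of any given arc.

The matrix $\Phi$ is meromorphic, symmetric and real for real $s$, and $\Phi(s)\Phi(1-s)=I$. It is holomorphic and unitary on $\sigma=1/2$, and its poles in $\sigma>1/2$ are real. Every $E_i$ and every $\Phi_{ij}$ has a simple pole at $s=1$ with residue $1/\operatorname{area}(M)$. The function $\phi=\det\Phi$ has finite order.

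Let $E_i^*$ be obtained from $E_i$ by deleting the constant terms in the regions $y>1$.

**Lemma 1.1.** *Let $r\neq0$.*

a) *For $\sigma\ge1/2$, we have $\|\Phi(s)\|\le 1+(2\sigma-1)/|r|$.*

b) *For $\sigma=1/2$, the number $\phi'/\phi(s)$ is real, and $-\phi'/\phi(s)\le\sum_i\|E_i^*(\cdot,s)\|^2+p/|r|$.*

*Proof.* For a unit vector $\xi$ and $\sigma>1/2$, the Maass–Selberg relation states

$$\Big\|\sum_i\xi_iE_i^*\Big\|^2=\frac{1-|\Phi\xi|^2}{2\sigma-1}+\frac{\operatorname{Im}\langle\xi,\Phi\xi\rangle}{r}.$$

Hence $|\Phi\xi|^2\le1+(2\sigma-1)|\Phi\xi|/|r|$, which gives (a). For (b), sum over the standard basis, let $\sigma\to1/2$, and use unitarity. □

**Lemma 1.2.** *A surface $M'\in\mathcal M_{g,p}$ lies in $\mathcal I(M)$ if and only if $D_{M'}(s)=\beta q^sD_M(s)$ for some real $\beta\ne0$ and $q>0$.*

*Proof.* The condition is clearly sufficient. If the poles agree, then so do the zeros, by the functional equation. Thus $D_{M'}/D_M=e^P$ for a polynomial $P$. Comparing the first nonzero terms of the two series, we find $\beta$ and $q$ such that $e^{P(s)}/(\beta q^s)\to1$ as $s\to+\infty$. This forces $P(s)-s\log q$ to be constant. □

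In particular, $(*)$ holds either for all surfaces in $\mathcal I(M)$ or for none.

**Remark 1.3.** The genus has to be fixed in the Theorem. If $M'\to M$ is a cover of degree $n$ and both surfaces have one cusp, then lifting the Eisenstein series gives $\phi_{M'}=n^{1-2s}\phi_M$. A once punctured torus has such covers of every odd degree.

## §2. Eisenstein series on degenerating surfaces.

Suppose that $M_k$ leaves every compact subset of $\mathcal M_{g,p}$. After passing to a subsequence, we have the usual description of the degeneration (see [Be], and Chapter 4 of [Bu] for collars). There are $\nu\ge1$ disjoint simple closed geodesics with lengths $\ell_{k,e}\to0$, $1\le e\le\nu$, and the lengths of the other primitive closed geodesics are bounded below. Put

$$L_{k,e}=2\log(2/\ell_{k,e}),\qquad \Lambda_k=\sum_{e=1}^{\nu}L_{k,e}.$$

A short geodesic of length $\ell$ has an embedded collar

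$$dt^2+\ell^2\cosh^2t\,d\theta^2,\qquad \ell\cosh t\le1,\quad\theta\in\mathbf R/\mathbf Z.$$

On each half of the collar we use the coordinate $y=1/(\ell\cosh t)$.

The surfaces converge to a finite area surface $M_\infty$, possibly disconnected. It has the $p$ *old* cusps, and a pair $\alpha,\bar\alpha$ of *new* cusps for the two halves of each collar. Convergence means that each compact subset of $M_\infty$ is identified, for large $k$, with a subset of $M_k$, and that the metrics converge smoothly there. We choose these identifications to preserve the coordinates $(y,\theta)$. Let $\Phi^\infty$ be the scattering matrix of $M_\infty$. It has size $p+2\nu$, and its entries joining different components are zero.

Fix a compact interval $I\subset(0,\infty)$. In this section $s=1/2+\kappa$ with $\kappa=ir$ and $r\in I$. Constants may depend on $I$ and on the sequence, but not on $k$, which is taken large.

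Let $E$ be one of the Eisenstein series of $M_k$. On a cusp or collar, write $E=E^0+E^\perp$, where $E^0$ is the mean over $\theta$. On a collar, $E^0=y^{1/2}w(t)$, where

$$w''=\left(\kappa^2+\frac1{4\cosh^2t}\right)w. \tag{2.1}$$

Extend $w$ to all real $t$. Define $a_\alpha$ and $b_\alpha$ by its behavior as $|t|\to\infty$ on the side of $\alpha$:

$$w=a_\alpha\left(\frac{2e^{-|t|}}{\ell}\right)^{\kappa}+b_\alpha\left(\frac{2e^{-|t|}}{\ell}\right)^{-\kappa}+O\big((|a_\alpha|+|b_\alpha|)e^{-2|t|}\big).$$

For $y\geq 1$ in any bounded range, it follows that

$$E^0=a_\alpha y^s+b_\alpha y^{1-s}+O\big(\ell^2(|a_\alpha|+|b_\alpha|)\big). \tag{2.2}$$

**Lemma 2.1.** *Let*

$$T(s)=\frac{\Gamma(s)^2}{\Gamma(s-1/2)\Gamma(s+1/2)},\qquad R(s)=\frac{T(s)}{\cos\pi s}.$$

*If $\alpha,\bar\alpha$ are the two sides of the collar $e$, then*

$$a_\alpha=e^{-\kappa L_{k,e}}\big(R(s)b_\alpha+T(s)b_{\bar\alpha}\big).$$

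*The matrix $\left(\begin{smallmatrix}R&T\\T&R\end{smallmatrix}\right)$ is unitary for $r\in I$, and $R(2)=T(2)>0$.*

*Proof.* Equation (2.1) is Legendre's equation in the variable $\tanh t$. One solution is

$$w(t)=e^{-\kappa t}\,{}_2F_1\big(\tfrac12,\tfrac12;1+\kappa;(1+e^{2t})^{-1}\big).$$

It equals $e^{-\kappa t}+o(1)$ as $t\to+\infty$. By Gauss's connection formula, as $t\to-\infty$ it equals

$$\frac{\Gamma(1+\kappa)\Gamma(\kappa)}{\Gamma(1/2+\kappa)^2}e^{-\kappa t}+\frac{\Gamma(1+\kappa)\Gamma(-\kappa)}{\pi}e^{\kappa t}+o(1)=\frac{e^{-\kappa t}+Re^{\kappa t}}{T}+o(1).$$

The stated relation therefore holds for $w(t)$ and for $w(-t)$, and these span the solutions. For $\kappa=ir$ we have $|T|=\tanh\pi r$ and $|R|=1/\cosh\pi r$, while $R/T$ is purely imaginary. This proves unitarity. The values at $s=2$ are read off from the definitions. □

**Lemma 2.2.** *The following bounds are uniform in $k$.*

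a) *$\int_I|E(z,s)|^2dr\le C(\epsilon)$ at every point $z$ with injectivity radius at least $\epsilon$.*

b) *$\int_I\int_0^1|E^\perp(y,\theta,s)|^2d\theta\,dr\le C$ on every circle with $y\ge1$ in a cusp or collar.*

c) *The functions $a_\alpha$ and $b_\alpha$ are bounded in $L^2(I)$.*

d) *$-\int_I\phi_{M_k}'/\phi_{M_k}(1/2+ir)\,dr\le C\Lambda_k$.*

*Proof.* By the spectral expansion of the heat kernel, the integral in (a) is at most a constant times $K_{M_k}(1,z,z)$. Writing this kernel as a sum over the group, we see that it is bounded in terms of $\epsilon$.

For (b), fix $Y\geq 2$ with $4\pi^2Y^2>1/4+r^2$ on $I$. Part (a) covers the range $y\le Y$. Let $f=\int_0^1|E^\perp|^2d\theta$. On the part of a collar where $y\ge Y$, the eigenvalue equation gives

$$f''+(\tanh t)f'\ge2(4\pi^2y^2-1/4-r^2)f\ge0.$$

By the maximum principle, $f$ is at most the sum of its values on the two circles $y=Y$. The same argument applies in a cusp, where $f\to0$ at infinity. Integrating over $I$ proves (b).

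The functions $y^s$ and $y^{1-s}$ are linearly independent in $L^2([1,2])$, uniformly for $r\in I$. Hence (c) follows from (a) and (2.2).

Every solution of (2.1) satisfies $\sup|w|\le C(|a_\alpha|+|b_\alpha|)$. The area element of a collar is $y^{-1}dt\,d\theta$, and its width is at most $L_{k,e}$. The integral of $|E^0|^2$ over the collar is therefore at most $CL_{k,e}(|a_\alpha|^2+|b_\alpha|^2)$. With (a), (b) and (c), this gives $\int_I\|E^*\|^2dr\le C\Lambda_k$. Part (d) now follows from Lemma 1.1(b). □

**Remark 2.3.** The estimate in (d) is a weak form of a theorem of Huntley, Jorgenson and Lundelius [HJL], who found the asymptotics under degeneration of the number of eigenvalues plus the scattering phase. Growth of that sum does not by itself produce poles. Cusp forms contribute to it, and a factor $q^s$ changes the phase without changing the poles.

## §3. Accumulation of scattering poles.

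We keep the notation of §2, and write $\Phi^k$ and $\phi_k$ for the scattering matrix and determinant of $M_k$. We first show that a definite part of a wave sent in through a cusp returns after an arbitrarily large multiple of the time $\Lambda_k$. We then show that such a delay requires poles.

**Proposition 3.1.** *Let $J>0$. After passing to a subsequence, there are numbers $\tau_k\ge J\Lambda_k$ such that $e^{ir\tau_k}\Phi^k_{11}(1/2+ir)$ has a nonzero weak limit in $L^2(I)$.*

*Proof.* Let $L_k=(L_{k,1},\dots,L_{k,\nu})$, and let $\mathbf 1_e$ be the $e$-th standard basis vector. By a diagonal argument, we may assume that $m\cdot L_k$ converges in $[-\infty,\infty]$ for every $m\in\mathbf Z^\nu$. The vectors $m$ with finite limit form a subgroup $H$, and the limit is additive on $H$. Choose $\delta\in\mathbf R^\nu$ so that this limit equals $m\cdot\delta$, and put $L_k'=L_k-\delta$. Then

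$$m\cdot L_k'\to0\quad(m\in H),\qquad |m\cdot L_k'|\to\infty\quad(m\notin H). \tag{3.1}$$

The orthogonal projection of $L_k'$ to $H^\perp$ differs from $L'_k$ by $o(1)$, while all coordinates of $L_k'$ tend to $+\infty$. Hence there is a vector $h\in H^\perp$ whose coordinates $h_e$ are all positive.

We now take weak limits. By Lemma 2.2(a) and another diagonal argument, we may assume that for each $m\in\mathbf Z^\nu$ the functions

$$e^{ir\,m\cdot L_k'}E_1(z,1/2+ir)$$

converge weakly in $L^2(K\times I)$, for every compact $K\subset M_\infty$, to a function $F_m$. By (3.1), $F_m$ depends only on the class of $m$ modulo $H$.

Since the metrics converge smoothly, $F_m(\cdot,r)$ is an eigenfunction on $M_\infty$ with eigenvalue $1/4+r^2$ for almost every $r$. The bound in Lemma 2.2(b) passes to the limit. So, for almost every $r$, the function $F_m^\perp$ is square integrable in each cusp, and therefore decays exponentially.

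Write the constant term of $F_m$ at a cusp $\alpha$, old or new, as $a_\alpha(m)y^s+b_\alpha(m)y^{1-s}$. Green's formula, applied to $F_m$ and the Eisenstein series of $M_\infty$, gives

$$b(m)=\Phi^\infty(s)\,a(m). \tag{3.2}$$

At an old cusp $j$, (3.1) and the Riemann–Lebesgue lemma show that

$$a_j(m)=\begin{cases}1&\text{if }j=1\text{ and }m\in H,\\0&\text{otherwise,}\end{cases} \tag{3.3}$$

and $b_1(m)$ is the weak limit of $e^{ir\,m\cdot L_k'}\Phi^k_{11}$. At a new cusp, (2.2) and Lemma 2.2(c) show that $a_\alpha(m)$ and $b_\alpha(m)$ are the weak limits of $e^{ir\,m\cdot L_k'}a_\alpha$ and $e^{ir\,m\cdot L_k'}b_\alpha$. If $\alpha$ belongs to the collar $e$, then Lemma 2.1 gives

$$a_\alpha(m)=e^{-\kappa\delta_e}\big(R\,b_\alpha(m-\mathbf 1_e)+T\,b_{\bar\alpha}(m-\mathbf 1_e)\big). \tag{3.4}$$

Next we show that this recursion terminates. With norms in $L^2(I)$, put

$$X_e(m)=\|b_\alpha(m)\|^2+\|b_{\bar\alpha}(m)\|^2.$$

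For distinct classes $m$, the functions $e^{-ir\,m\cdot L_k'}b_\alpha(m)$ are asymptotically orthogonal. Bessel's inequality and Lemma 2.2(c) then show that $X_e$ is summable over $\mathbf Z^\nu/H$. The matrices in (3.2) and (3.4) are unitary, so (3.3) gives

$$\sum_eX_e(m)\le\sum_eX_e(m-\mathbf 1_e)\qquad(m\notin H).$$

Let $v\le0$, and sum this inequality over the classes with $h\cdot m<v$. After cancelling the terms common to both sides, we obtain

$$\sum_e\ \sum_{v-h_e\le h\cdot m<v}X_e(m)\le0.$$

Since $v\le0$ is arbitrary, $X_e(m)=0$ whenever $h\cdot m<0$. Each application of (3.4) lowers $h\cdot m$ by at least $\min_e h_e$. Thus (3.2)–(3.4) express $b_1(m)$ as a finite sum.

The terms of this sum correspond to walks which start and finish at cusp 1. A walk alternates between two kinds of steps. It passes between two cusps of one component of $M_\infty$, with the corresponding entry of $\Phi^\infty(s)$ as weight. It then enters a collar $e$, where it is reflected with weight $e^{-\kappa\delta_e}R(s)$ or transmitted with weight $e^{-\kappa\delta_e}T(s)$. A walk which enters each collar $e$ exactly $n_e$ times contributes the product of its weights to $b_1(m)$ if and only if $n\equiv m$ modulo $H$.

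All weights are meromorphic functions of $s=1/2+\kappa$, and all are positive at $s=2$, by (1.1) and Lemma 2.1. So if at least one walk contributes, then $b_1(m)$ is the restriction to $1/2+iI$ of a nonzero meromorphic function.

Since $M_k$ is connected, there is a walk which enters every collar at least $J+1$ times. Let $m$ be its vector of counts, and take $\tau_k=m\cdot L_k'$. Then $b_1(m)\neq0$, and $\tau_k\geq J\Lambda_k$ for large $k$. □

**Theorem 3.2.** *Let $M_k$ leave every compact subset of $\mathcal M_{g,p}$, and let $\operatorname{Re}s_0=1/2$. Then the distance from $s_0$ to the set of poles of $\phi_k$ tends to zero.*

*Proof.* By symmetry and approximation, it is enough to treat $s_0=1/2+ir_0$ with $r_0>0$. Suppose that, along a subsequence, $\phi_k$ has no pole in the closed disc $U$ of radius $2\epsilon<r_0$ about $s_0$. We may assume that this subsequence degenerates as in §2. Let $U'$ be the concentric closed disc of radius $\epsilon$, and let $I=[r_0-\epsilon,r_0+\epsilon]$.

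Put $s^*=1-\bar s$. Since $\phi_k(s)\overline{\phi_k(s^*)}=1$, the function $\phi_k$ has no zero in $U$ either. By Lemma 1.1(a), we have $\|\Phi^k(s)\|\le e^{C_0(\sigma-1/2)}$ on the right half of $U$. Therefore

$$u_k(s)=pC_0(\sigma-1/2)-\log|\phi_k(s)|$$

is harmonic on $U$, odd under $s\mapsto s^*$, and nonnegative on the right half.

For such a function, Poisson's formula shows that any two values of $u_k(s)/(\sigma-1/2)$ on $U'$ are comparable, with an absolute constant. On the line $\sigma=1/2$, this quotient equals $pC_0-\phi_k'/\phi_k$. Lemma 2.2(d) now gives

$$u_k(s)\le C_1\Lambda_k(\sigma-1/2)$$

on the right half of $U'$, with $C_1$ independent of $k$.

On the left half of $U'$, the matrix $\Phi^k(s)=\overline{\Phi^k(s^*)}^{\,-1}$ is holomorphic, and Cramer's rule gives

$$|\Phi^k_{11}(s)|\le\frac{\|\Phi^k(s^*)\|^{p-1}}{|\phi_k(s^*)|}\le e^{u_k(s^*)}\le e^{C_1\Lambda_k(1/2-\sigma)}.$$

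Apply Proposition 3.1 with $J=C_1+1$, and put $f_k(s)=e^{(s-1/2)\tau_k}\Phi^k_{11}(s)$. On the left half of $U'$, we have $|f_k(s)|\le e^{-\Lambda_k(1/2-\sigma)}$. The integral of $f_k$ over any subinterval of $1/2+iI$ equals its integral over the left semicircle with the same endpoints, and so tends to zero. Since $|f_k|\le1$, it follows that $f_k\to0$ weakly in $L^2(I)$. This contradicts Proposition 3.1. □

**Remark 3.3.** Selberg [S] found accumulation of poles on the critical line for a fixed congruence group with a varying character. Expansions over walks, as in Proposition 3.1, are standard in scattering on metric graphs [KS]. The weak limits used above allow any number of geodesics to shrink, at unrelated rates.

## §4. Finiteness of isopolar sets.

We regard a point of Teichmüller space as the conjugacy class of a representation $\rho$ of a fixed free group $\Pi$, with fixed generators $P_1,\dots,P_p$ of the cusp subgroups. Arcs are then double cosets in $\Pi$, and we write $c_\rho(\eta)$ and $x_\rho(A)$. We use two elementary properties of these functions.

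First, lift $\rho$ to $SL_2(\mathbf R)$, and let $N_j=\pm\rho(P_j)-I$, with the sign which makes $N_j$ nilpotent. If $\gamma$ represents an arc $\eta$ from $i$ to $j$, then

$$c_\rho(\eta)^2=-\operatorname{Tr}\big(N_i\,\rho(\gamma)N_j\,\rho(\gamma)^{-1}\big). \tag{4.1}$$

With the signs fixed, this is a polynomial in the matrix entries of the images of free generators of $\Pi$.

Second, if $\rho_k\to\rho_0$, then the markings are realized by $K_k$-bi-Lipschitz maps which preserve the regions $y\ge1$, with $K_k\to1$. Since $2\log c$ is a distance between horoballs,

$$c_{\rho_0}(\eta)^{1/K_k}\le c_{\rho_k}(\eta)\le c_{\rho_0}(\eta)^{K_k}. \tag{4.2}$$

In particular, the series (1.1) and (1.2) depend continuously on $\rho$ for $\sigma>1$.

We also need the following case of the rigidity criterion of Bishop and Steger [BS].

**Theorem 4.1.** *Let $\rho_0$ and $\rho_1$ be isomorphisms of $\Pi$ onto lattices in $PSL_2(\mathbf R)$ which are not conjugate by an isometry of $\mathbf H$. Then, for $o\in\mathbf H$,*

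$$\sum_{\gamma\in\Pi}\exp\left(-\tfrac12 d(o,\rho_0(\gamma)o)-\tfrac12 d(o,\rho_1(\gamma)o)\right)<\infty.$$

**Lemma 4.2.** *If $\rho_0$ and $\rho_1$ are distinct points of Teichmüller space, then*

$$\sum_\eta\frac1{c_{\rho_0}(\eta)\,c_{\rho_1}(\eta)}<\infty.$$

*Proof.* Let $\eta$ be an arc from $i$ to $j$, represented by $\gamma$. For $n=0,1$, let $g_n=\sigma_i^{-1}\rho_n(\gamma)\sigma_j$, formed with the scaling matrices of $\rho_n$. Choose $\gamma$ in its double coset so that $g_0(\infty)$ and $g_0^{-1}(\infty)$ lie in $[0,1)$.

The two representations are conjugate by a homeomorphism of $\partial\mathbf H$. In the coordinates at any cusp, this is a homeomorphism of $\mathbf R$. Hence $g_1(\infty)$ and $g_1^{-1}(\infty)$ are bounded independently of $\eta$.

So each $g_n=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ satisfies $|a|+|d|\le C|c|$. Since $|c|\ge1$ and $ad-bc=1$, all its entries are $O(|c|)$. It follows that

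$$\exp\left(\tfrac12d(o,\rho_n(\gamma)o)\right)\le C\,c_{\rho_n}(\eta)\qquad(n=0,1).$$

Distinct arcs have distinct representatives, so Theorem 4.1 applies. □

In the next statement, $D_\rho(s)=\sum_x d_\rho(x)x^{-s}$ denotes one of two series. The first is (1.2). The second is the series $\sum c(\eta)^{-2s}$ which occurs in $\operatorname{Tr}\Phi$. In the second case, $A$ stands for a single arc from a cusp to itself, with $x(A)=c(A)^2$ and $\operatorname{sgn}(A)=1$.

**Proposition 4.3.** *Let $\rho_k\to\rho_0$ in Teichmüller space, with $\rho_k\ne\rho_0$. Suppose that $D_{\rho_k}(s)=\beta_kq_k^sD_{\rho_0}(s)$, where $\beta_k\to1$ and $q_k\to1$. Then*

$$\sum_x|d_{\rho_0}(x)|\,x^{-1}<\infty.$$

*Proof.* Write $x_k$ and $d_k$ for $x_{\rho_k}$ and $d_{\rho_k}$, and choose convergent lifts of the representations. By the uniqueness of Dirichlet coefficients,

$$d_k(x/q_k)=\beta_kd_0(x)\qquad\text{for all }x>0. \tag{4.3}$$

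There are countably many $A$. After passing to a subsequence, we may assume that for each of them the equation

$$q_k\,x_k(A)=x_0(A) \tag{4.4}$$

either holds for all large $k$ or fails for all large $k$. Let $\mathcal B$ be the set of those $A$ for which it holds.

Fix $x$. By (4.2), all $A$ which satisfy $q_kx_k(A)=x$ for some $k$ lie in one finite set. Since $q_kx_k(A)\to x_0(A)$, for large $k$ we have

$$\{A:\ q_kx_k(A)=x\}=\{A\in\mathcal B:\ x_0(A)=x\}.$$

Letting $k\to\infty$ in (4.3), we conclude that

$$|d_0(x)|\le\#\{A\in\mathcal B:\ x_0(A)=x\}. \tag{4.5}$$

By (4.1), the expressions $q\,x_\rho(A)-x_0(A)$, for $A\in\mathcal B$, are polynomials in $q$ and finitely many matrix entries. By Hilbert's basis theorem, finitely many of them generate the ideal generated by all. Hence there is a single $k$ for which (4.4) holds for every $A\in\mathcal B$. For this $k$, (4.5) gives

$$\sum_x\frac{|d_0(x)|}{x}\le\sum_{A\in\mathcal B}\frac1{\sqrt{q_k\,x_0(A)\,x_k(A)}}\le\frac1{\sqrt{q_k}}\left(1+\sum_\eta\frac1{c_{\rho_0}(\eta)\,c_{\rho_k}(\eta)}\right)^{p}.$$

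The right side is finite by Lemma 4.2. □

We can now finish the proof of parts (a), (b) and (d) of the Theorem.

**Theorem 4.4.** *Let $M\in\mathcal M_{g,p}$. The set $\mathcal I(M)$ is compact, and it is finite if $M$ satisfies $(*)$. In all cases, only finitely many $M'\in\mathcal I(M)$ satisfy $\operatorname{Tr}\Phi_{M'}=\operatorname{Tr}\Phi_M$.*

*Proof.* The poles of $\phi_M$ form a discrete set, so $\mathcal I(M)$ is relatively compact by Theorem 3.2.

Let $M_k\in\mathcal I(M)$ converge to $M_0\in\mathcal M_{g,p}$, and lift the sequence to a convergent sequence in Teichmüller space. By Lemma 1.2, $D_{M_k}=\beta_kq_k^sD_M$. Evaluate this identity at two large real points where neither $D_M$ nor $D_{M_0}$ vanishes. By continuity, $\beta_k$ and $q_k$ have nonzero limits $\beta$ and $q$, and $D_{M_0}=\beta q^sD_M$. Thus $M_0\in\mathcal I(M)$, which proves compactness. Moreover,

$$D_{M_k}=(\beta_k/\beta)(q_k/q)^sD_{M_0}.$$

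If $\mathcal I(M)$ is infinite, we can choose such a sequence with $M_k\ne M_0$. By Proposition 4.3, condition $(*)$ then fails for $M_0$, and hence for $M$.

Finally, suppose that infinitely many surfaces in $\mathcal I(M)$ have the same trace. They accumulate at a surface with that trace as well. Proposition 4.3, applied to the second series with $\beta_k=q_k=1$, shows that this series converges at $s=1$. This is impossible, because $\operatorname{Tr}\Phi$ has a pole there. □

**Remark 4.5.** The finiteness theorems of McKean [McK] for compact surfaces, of Müller [Mü] for finite area, and of Borthwick, Judge and Perry [BJP] for infinite area all begin by recovering the lengths of the closed geodesics. In finite area, that step uses the eigenvalues. Masai and McShane [MM] proved finiteness for surfaces with geodesic boundary and a given orthospectrum, which is close in nature to the statement above about $\operatorname{Tr}\Phi$. The reduction of infinitely many length equations to finitely many is an idea from Wolpert's work on the length spectrum [W].

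## §5. Divergence at $s=1$.

It remains to prove part (c). If $\phi_M$ has a pole at $s=1$, then $(*)$ holds. This covers all surfaces with one cusp.

**Proposition 5.1.** *Let $p\ge2$ and $(g,p)\ne(0,3)$. Then $\phi_M$ has a pole at $s=1$ for every $M$ outside a proper real analytic subset of Teichmüller space.*

*Proof.* Let $V=\{\xi\in\mathbf R^p:\sum\xi_j=0\}$. For $\xi\in V$, the poles at $s=1$ cancel in $\sum\xi_iE_i(z,s)$. The value at $s=1$ is a harmonic function $f_\xi$ on $M$, with constant terms $\xi_jy+\zeta_j$, where $\zeta=\lim_{s\to1}\Phi(s)\xi$. Let $Q$ be the quadratic form $\xi\cdot\zeta$ on $V$. In an orthonormal basis adapted to $V\oplus V^\perp$, we find

$$\operatorname{Res}_{s=1}\phi_M=\frac{p}{\operatorname{area}(M)}\det Q.$$

The form $Q$ depends real analytically on the marked surface. Indeed, we may take local coordinates given by a linear family of smooth Beltrami coefficients supported away from the cusp regions. Up to an additive constant, $f_\xi$ is the solution on the compactified surface of an elliptic equation with fixed logarithmic singularities, and the coefficients of this equation are analytic in the parameters. By the Ahlfors–Bers theorem [AB], the height at each cusp of the deformed surface is $y+c+o(1)$, with $c$ analytic in the parameters.

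Teichmüller space is connected, so it suffices to find one surface with $\det Q\ne0$. Let all curves of a pants decomposition shrink along a sequence $M_k$, and suppose that $\det Q=0$ for every $k$. Then there are unit vectors $\xi^k\in V$ for which all the $\zeta_j$ are equal. Subtracting this constant, we get harmonic functions $f_k$ whose constant terms are exactly $\xi^k_jy$.

Replace these constant terms by $\xi_j^k$ in the regions $y>1$. By Green's formula, the resulting function has Dirichlet integral $|\xi^k|^2=1$. Hence, along a subsequence, $\xi^k$ tends to a unit vector $\xi$, and $f_k$ converges locally on each component of $M_\infty$ which contains an old cusp. The limit $f$ is harmonic and equals $\xi_jy+o(1)$ at the old cusps. It has finite energy near the new cusps, so it extends harmonically across them.

Each of these components is a thrice punctured sphere with one or two old cusps. If $j$ is the only old cusp, then $\xi_j=0$, because the total flux of $f$ is zero. If there are two, write the component as $\mathbf C\setminus\{0,1\}$, with coordinate $w$ and with the old cusps at $0$ and $\infty$. Then $f=\mu\log|w|+c$ for some constants $\mu$ and $c$. The expansion of the modular $\lambda$-function gives

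$$\log|w|=-2\pi y+\log16+o(1)\ \text{ at }0,\qquad\log|w|=2\pi y-\log16+o(1)\ \text{ at }\infty.$$

Thus $c+\mu\log16=c-\mu\log16=0$, and $\mu=0$. Every coordinate of $\xi$ vanishes, which is a contradiction. □

The omitted surface of type $(0,3)$ is $\Gamma(2)\backslash\mathbf H$, which is covered by the next result.

**Proposition 5.2.** *Let $G$ be the image in $PSL_2(\mathbf R)$ of $\Gamma_0(N)$, $\Gamma_1(N)$ or $\Gamma(N)$, and assume that $G$ is torsion free. Then $G\backslash\mathbf H$ satisfies $(*)$.*

*Proof.* Huxley [Hu] proved that

$$\phi(s)=\pm\,C^{1-2s}\left(\frac{\Gamma(1-s)}{\Gamma(s)}\right)^p\prod_{j=1}^p\frac{L(2-2s,\bar\chi_j)}{L(2s,\chi_j)},$$

where $C>0$ and the $\chi_j$ are even Dirichlet characters with moduli dividing $N$. The functional equations of the $L$-functions turn this into

$$D_M(s)=B(s)\prod_{\varpi\nmid N}\ \prod_{j=1}^p\frac{1-\chi_j(\varpi)\varpi^{-2s}}{1-\chi_j(\varpi)\varpi^{1-2s}},$$

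where $\varpi$ runs through primes. Here $B$ is a nonzero Dirichlet series in which the ratio of any two values of $x$ involves only primes dividing $N$. Let $d_1x_1^{-s}$ be its first term. For every prime $\varpi\equiv1\pmod N$, we get

$$d_M(x_1\varpi^2)=d_1\,p\,(\varpi-1).$$

The sum of $1/\varpi$ over these primes diverges, which proves $(*)$. □

**Remark 5.3.** Condition $(*)$ is strictly weaker than the presence of a pole at $s=1$. For $\Gamma_0(6)$, the zeros of the Euler factors at 2 and 3 cancel the pole, and yet Proposition 5.2 applies. The case which we leave open is that of a surface with at least two cusps for which the cancellation in (1.2) is so complete that $D_M$ converges absolutely at $s=1$. If such a surface exists, our results show that $\mathcal I(M)$ is compact, but not that it is finite.
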